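\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\MI}{\mathcal{I}}
\begin{document}

\title{When Is Predictive Information Unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divergent part of the predictive information has been proposed as the only possible measure of complexity for a time series. The argument for this considers the entropy of one unbroken window. We let a measure depend on every subset of the window, and require it to be additive, stable, and invariant under local changes of reference. We prove that every such measure is asymptotically a fixed multiple of the predictive information whenever the latter diverges and varies slowly, as a logarithm does. Slow variation is also necessary, and for every power law there is an infinite hierarchy of inequivalent measures. Under a weaker form of invariance, logarithmic sources have exactly two independent scale free measures, one of which is the entropy of a learnable model.
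\end{abstract}

\maketitle

Data streams can be ranked by their complexity only if the reasonable ways of measuring it agree. Bialek and Tishby \cite{bt} argued that they do. Once we discard everything that depends on an observer's expectations about short ranged structure, what remains should be the divergent part of the information shared by past and future. But an observer can do more than compare two adjacent halves of a recording. She can leave gaps, compare many fragments, and change her procedure as the recording grows. Here we allow all of this and find exactly when uniqueness holds. It holds for logarithmic divergences, and more generally for all slowly varying ones, and it fails for every other divergence.

By a {\em source} $P$ we mean a stationary process $X_t$, in discrete time, on a finite alphabet. It need not be ergodic. A {\em record} is a finite nonempty set $A$ of times, and $S(A)$ is the entropy, in bits, of the symbols $X_A$. A {\em run} of $A$ is a maximal set of consecutive times in $A$, and $k(A)$ is the number of runs. The {\em hull} of $A$ is the smallest interval containing it, and the length of the hull is its {\em span}. For an interval of length $T$ we write $S(T)$. This function is concave and nondecreasing, with $S(0)=0$. Mutual information is denoted by $\MI$. The predictive information is the mutual information between adjacent intervals,
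\begin{equation}
I(T)=2S(T)-S(2T),
\end{equation}
and it is nondecreasing. It is bounded for Markov sources, and grows logarithmically for regular models with finitely many unknown parameters \cite{bt,bnt}. For written language it appears to follow a power law \cite{bt,language}. We say that $I$ is {\em slowly varying} if $I(2T)/I(T)\to1$.

The idea that complexity resides in the slow approach of entropy to extensivity is due to Grassberger \cite{grassberger}; see also Ref.~\cite{cf}. The uniqueness argument of Ref.~\cite{bt} was developed by Bialek, Nemenman and Tishby \cite{bnt,nonext}, and we know of no later strengthening. It uses Shannon's postulates to select the entropy of the whole window, and then discards the noninvariant terms of that one function, so other records never enter. Ball, Diakonova and MacKay \cite{ball} proposed a rival measure, the information that persists across a gap, and Gmeiner \cite{gmeiner} studied its properties. Divergences caused by unknown parameters have been contrasted with those that arise from the dynamics \cite{marzen,extrinsic}, and ergodic sources with divergent predictive information have been constructed \cite{debowski,travers}. These works examine particular measures and sources. Our aim is to classify the measures themselves.

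As in Ref.~\cite{bt}, the observer's expectations are described by a local distribution. A {\em reference of range $r$} is a stationary Markov chain $Q$ of order $r\ge1$, on the alphabet of the source, with all transition probabilities positive. Each record has a random relative code length
\begin{equation}
\lambda_A=\log_2\frac{Q(X_A)}{P(X_A)},
\end{equation}
whose mean under $P$ is the relative entropy $S_{\rm rel}(A)$. A measure assigns a number $C_T(P,Q)$ to every source, reference and integer $T\ge1$. We call it {\em admissible} if it has three properties.

{\em Additivity.} For independent streams,
$C_T(P\times P',Q\times Q')=C_T(P,Q)+C_T(P',Q')$.

{\em Stability.} There are a constant $K$ and an integer $n\ge2$ such that, for any joint distribution of two sources,
\begin{equation}
|C_T(P,Q)-C_T(P',Q')|\le K\left\langle\max_A\frac{|\lambda_A-\lambda'_A|}{k(A)}\right\rangle ,
\label{stable}
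\end{equation}
where $A$ ranges over all records in $\{1,\dots,nT\}$.

{\em Invariance.} If $Q$ and $Q'$ have range $r$, then $C_T(P,Q)-C_T(P,Q')$ has the same value for all $T\ge r$.

Stability says that the measure looks at a window of length $nT$, and that a bounded coding error at each edge of each record has a bounded effect. Invariance is a quantitative form of the principle of Ref.~\cite{bt}. Two observers disagree only by a constant once the window exceeds the range of their expectations by the factor $n$, which can be as large as we like. We will consider a weaker form later.

The predictive information gives an admissible measure: add $S_{\rm rel}$ for two adjacent intervals of length $T$ and subtract $S_{\rm rel}$ for their union. For $T\ge r$ the terms containing $Q$ involve only the $2r$ symbols nearest the junction. We will show that every admissible measure behaves like a multiple of this one.

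The first step is to show that the measure is linear in the entropies. The argument by many copies is familiar from the theory of entanglement measures \cite{dhr}. Apply Eq.~(\ref{stable}) to $N$ independent copies of each source and divide by $N$. Code lengths add, so by the law of large numbers we may replace each $\lambda_A$ in Eq.~(\ref{stable}) by its mean. Thus $C_T$ is an additive function of the vector $z=(S_{\rm rel}(A))_A$, with Lipschitz constant $K$ in the norm $\max_A|z_A|/k(A)$. It extends, with the same bound, to differences of attainable vectors, to their rational multiples, and by continuity to a linear subspace. The Hahn--Banach theorem then gives
\begin{gather}
C_T(P,Q)=\sum_A c_{T,A}\,S_{\rm rel}(A),\nonumber\\
\sum_A|c_{T,A}|\,k(A)\le K .
\label{linear}
\end{gather}

Comparing two memoryless references on a constant source shows that $\sum_Ac_{T,A}|A|$ is independent of $T$. For fixed $P$ and $Q$, the chain rule gives $\langle\log_2Q(X_A)\rangle={\rm const}\cdot|A|+O(k(A))$. Indeed, all sites whose $r$ predecessors lie in $A$ contribute equally, and each of the others contributes a bounded amount. Hence $C_T(P,Q)$ differs by a bounded amount from
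\begin{equation}
C(T)=\sum_Ac_{T,A}\,S(A),
\end{equation}
and the difference is constant when $Q$ is uniform.

If $P$ is itself a reference of range $r$, we can compare the uniform reference with $Q=P$, for which $C_T=0$. Therefore {\em on a Markov source of order $r$, $C(T)$ is constant for $T\ge r$}. Sources with some vanishing probabilities are included by continuity, since we can mix their law on $r+1$ consecutive symbols with a little of the uniform law.

Next we need to know how nearly Markovian a general source is. Let $R$ be an interval of length $r$, with $A$ to its left and $A'$ to its right, and let the total span be at most $W$. Then
\begin{equation}
0\le\MI(X_A;X_{A'}|X_R)\le\Delta\equiv I(W)-I(r).
\label{glue}
\end{equation}
To see this, let $G$ be the interval of length $W$ that ends with $R$, and let $F$ be the next $W$ times. The conditional information is at most $\MI(X_G;X_F)-\MI(X_R;X_F)$. The first term is $I(W)$ and the second is at least $I(r)$.

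This inequality lets us cut a record wherever it has a long run. Write the record as a binary word, with 1 for an observed time. Replace every run of length at least $r$ by a star, to obtain $w_0*w_1*\cdots*w_m$. The {\em $r$-pieces} of the record are
\[
w_0*,\quad *w_1*,\quad\dots,\quad *w_{m-1}*,\quad *w_m ,
\]
where an end piece is dropped if its word is empty. If $m=0$, the only piece is $w_0$. For a piece $\pi$ with word $w$ and $j$ stars, let $\pi[r]$ be the record obtained by turning each star into $r$ ones. Define
\begin{equation}
v_r(\pi)=S(\pi[r])-S(jr),\quad h_r=\frac{S(2r)-S(r)}{r}.
\end{equation}
Both entropies in $v_r$ lie between $S(jr+|w|)-|w|S(1)$ and $S(jr+|w|)$, so
\begin{equation}
|v_r(\pi)|\le|w|\,S(1)\quad\hbox{for all }r.
\label{piecebound}
\end{equation}
Let $\ell_r(A)$ be the total length of the starred runs. Let $\chi_r(A)$ be 1 if there are any, and 0 otherwise. If $A$ has span at most $W$, and $W\ge2r$, we claim that
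\begin{multline}
\Big|S(A)-\sum_{\pi}v_r(\pi)-\chi_r(A)I(r)-\ell_r(A)h_r\Big|\\
\le 3(W/r)\,\Delta ,
\label{cut}
\end{multline}
where the sum is over the $r$-pieces of $A$, with multiplicity.

Consider first an interval, and put $f(\ell)=S(\ell)-I(r)-\ell h_r$. This function is concave and vanishes at $r$ and $2r$, so it is nonnegative between them. Apply Eq.~(\ref{glue}) to two intervals overlapping in $r$ sites. We find $f(\ell)+f(3r-\ell)\le\Delta$ for $r\le\ell\le2r$, and $0\le f(\ell)-f(\ell+r)\le\Delta$ for $r\le\ell\le W-r$. Thus $|f(\ell)|\le(\ell/r)\Delta$ for $r\le\ell\le W$.

For a general record there is nothing to prove if $m=0$. Otherwise let the long runs have lengths $\ell_1,\dots,\ell_m$. Working from left to right, apply Eq.~(\ref{glue}) at the first $r$ sites and at the last $r$ sites of each. With error at most $2m\Delta$, this gives
\[
S(A)\simeq\sum_iS(\ell_i)+\sum_\pi\big[S(\pi[r])-jS(r)\big].
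\]
The bracket is $v_r(\pi)$ for an end piece, and $v_r(\pi)-I(r)$ for each of the $m-1$ inner pieces. The bound on $f$, together with $m\le W/r$, proves Eq.~(\ref{cut}). On a Markov source of order $r$ we have $\Delta=0$, and the decomposition is exact.

The terms of this decomposition are linearly independent on Markov sources of order $r$. That is, if a finite combination
\begin{equation}
\sum_\pi\phi(\pi)v_r(\pi)+aI(r)+eh_r
\label{relation}
\end{equation}
over $r$-pieces vanishes on all such sources, then all its coefficients vanish. We prove this with sources made of shared bits, in the spirit of the information diagrams of Markov chains \cite{yeung}.

Let $y$ be a word that begins and ends with 0 and has no $r$ consecutive ones, and let $V$ be the positions of its zeros. From independent fair bits $\xi_t$ form $X_t=(\xi_{t-v})_{v\in V}$. A bit seen both before and after an interval of length $r$ is also seen within it, so this source is Markov of order $r$. The entropy $S(A)$ counts the translates of $A$ that meet $V$. Hence
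\[
S(A)=|y|+{\rm span}(A)-1-N_y(A),
\]
where $N_y(A)$ counts the translates that avoid $V$ although their hull meets the hull of $V$. Intervals of length at least $r$ have $N_y=0$, so $I(r)=|y|-1$ and $h_r=1$. Expression (\ref{relation}) is therefore a fixed affine function of $|y|$, minus $\sum_\pi\phi(\pi)N_y(\pi[r])$. If $y=0^p$, with $p$ larger than all the spans involved, every $N_y$ vanishes. So the affine function is zero, and
\begin{equation}
\sum_\pi\phi(\pi)N_y(\pi[r])=0\quad\hbox{for every allowed }y.
\label{test}
\end{equation}

We now remove the pieces with $\phi\ne0$ in three stages, keeping $p$ large.

(i) If some have no star, take one, $w$, with the fewest ones, and put $y=0^pw\,0^p$. Any translate counted in Eq.~(\ref{test}) lies among the ones of $w$. Only $w$ itself can do so, and hence $\phi(w)=0$, a contradiction.

(ii) If some have the form $w*$, take the longest word $w$, breaking ties by the fewest ones. Subtract Eq.~(\ref{test}) for $y=0^pw$ from the same equation with the first 1 of $y$ changed to 0. Only translates containing that site survive, and they must begin there. Such a piece cannot begin with a star, so it is some $w'*$, with its star beyond the end of $y$. Then $|w'|\ge|w|$, so the lengths are equal and the ones of $w'$ lie among those of $w$. Thus $w'=w$ and $\phi(w*)=0$. Pieces $*w$ are removed by reflection.

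(iii) Choose $*w*$ by the same rule and put $y=w$. A counted translate of $*w'*$ has its stars on opposite sides of $y$, and again $w'=w$ and the coefficient vanishes.

So $\phi=0$. Finally, $a(|y|-1)+e=0$ for all $|y|$ gives $a=e=0$.

Return now to the measure. For $T\ge r$, cut every record in $C(T)$ into $r$-pieces and collect the terms of Eq.~(\ref{cut}). The result is
\begin{equation}
G(r)=\sum_\pi\phi_r(\pi)v_r(\pi)+a_rI(r)+e_rh_r .
\end{equation}
On Markov sources of order $r$ this equals $C(T)$, which does not depend on $T$. By linear independence, {\em the coefficients $\phi_r$, $a_r$ and $e_r$ do not depend on the choice of $T\ge r$}. On a general source, Eq.~(\ref{cut}) gives
\begin{equation}
C(T)=G(r)+O(\Delta_r)\quad\hbox{for }r\le T\le2r,
\label{CG}
\end{equation}
where $\Delta_r=I(2nr)-I(r)$. Through Eq.~(\ref{main}), the constants in $O(\cdot)$ depend only on $n$ and $K$.

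We follow the coefficients as $r$ runs through the powers of two. Let $\eta_r$ be the sum of $|\phi_{2r}(\pi)|$ over pieces whose word contains $r$ consecutive ones. Each occurrence of such a piece uses its own run of the record, with length in $[r,2r)$. Any finite number of the $\eta_r$ can be computed from one large $T$, so Eq.~(\ref{linear}) implies
\begin{equation}
\eta_1+\eta_2+\eta_4+\cdots\le K .
\end{equation}
Computing instead from $T=2r$, we see that $\pi[2r]$ has span at most $2nr$ whenever $\phi_{2r}(\pi)\ne0$. In passing from $2r$-pieces to $r$-pieces, only those counted by $\eta_r$ change, and each splits into at most $2n+1$ parts. Hence
\begin{gather*}
\sum_\pi|\phi_{2r}(\pi)-\phi_r(\pi)|\le(2n+2)\eta_r,\\
|a_{2r}-a_r|\le\eta_r,\qquad|e_{2r}-e_r|\le2nr\,\eta_r .
\end{gather*}
It follows that $\phi_r$ is a Cauchy sequence in $\ell^1$, that $e_r/r\to0$, and that $a_r$ has a limit $a$. None of these quantities depends on the source.

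For a $2r$-piece $\pi$, let $\ell'$ be the total length of the runs in its word that have length at least $r$. Define $\tilde v(\pi)$ as $\ell'h_r$ plus the sum of $v_r$ over the $r$-pieces of $\pi[2r]$, with $I(r)$ added if $\pi$ has no star and $\ell'>0$. Apply Eq.~(\ref{cut}) to the two entropies in $v_{2r}(\pi)$. This shows that $v_{2r}(\pi)-\tilde v(\pi)=O(\Delta_r)$ whenever $\pi[2r]$ has span at most $2nr$. Cutting in two stages gives the same pieces as cutting once, so exactly
\begin{multline}
G(2r)-G(r)=\sum_\pi\phi_{2r}(\pi)\,[v_{2r}(\pi)-\tilde v(\pi)]\\
+a_{2r}[I(2r)-I(r)]+e_{2r}(h_{2r}-h_r).
\label{step}
\end{multline}
In the last term, $2r(h_{2r}-h_r)=f(4r)=O(\Delta_r)$.

Fix a power of two $r_0$ and take $r\ge r_0$. A piece with $\phi_{r_0}(\pi)\ne0$ has $\tilde v(\pi)=v_r(\pi)$, and $\pi[2r]$ has span at most $(n+2)r\le2nr$. In Eq.~(\ref{step}) we may therefore replace $\phi_{2r}$ by $\phi_{r_0}$, replace $a_{2r}$ by $a$, and drop the last term. The error is $O(\epsilon\Delta_r)$, where $\epsilon=\epsilon(r_0)$ tends to zero as $r_0\to\infty$.

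Now sum over the scales from $r_0$ up to the power of two in $(T/2,T]$. The terms with $\phi_{r_0}$ telescope, and their sum stays bounded by Eq.~(\ref{piecebound}). The terms with $a$ also telescope. Each increment of $I$ enters at most $\lceil\log_22n\rceil$ of the $\Delta_r$, so the errors add up to $O(\epsilon I(nT))$. With Eq.~(\ref{CG}), we obtain
\begin{multline}
|C(T)-aI(T)|\le O\big(I(2nT)-I(\lceil T/2\rceil)\big)\\
+O\big(\epsilon(r_0)I(nT)\big)+{\rm const},
\label{main}
\end{multline}
where the last constant may depend on $r_0$, the measure and the source, but not on $T$. If $I$ diverges and varies slowly, divide by $I(T)$, let $T\to\infty$, and then let $r_0\to\infty$. If $I$ does not vary slowly, note that $I(2T)$ is itself an admissible measure with $a=1$. We have proved our main result.

{\em Theorem 1. Every admissible measure satisfies $|C_T(P,Q)|=O(1+I(2nT))$ on every source. It has a constant $a$, independent of $P$ and $Q$, such that
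\begin{equation}
\lim_{T\to\infty}\frac{C_T(P,Q)}{I(T)}=a
\label{unique}
\end{equation}
whenever $I$ diverges and varies slowly. On any source whose $I$ diverges without varying slowly, Eq.~(\ref{unique}) fails for some admissible measure.}

One could ask for less than our invariance postulate. Call a measure {\em weakly invariant} if $C_T(P,Q)-C_T(P,Q')$ is merely bounded in $T$. On its own this allows any bounded sequence times $I(T)$, so something must connect different $T$. A natural choice is that there be no preferred unit of time. Call a measure {\em scale free} if $C_T$ is obtained by applying $C_1$ after grouping the symbols into {\em epochs} of length $T$. By Eq.~(\ref{linear}), an additive, stable, scale free measure has
\begin{equation}
C(T)=\sum_{U\subset\{1,\dots,n\}}c_U\,S(TU),
\label{free}
\end{equation}
where $TU$ is the union of the epochs numbered by the nonempty set $U$. Our estimate of $\langle\log_2Q(X_A)\rangle$ shows that it is weakly invariant exactly when $\sum_Uc_U|U|=0$.

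Let $J_g(T)$ be the mutual information between two epochs with $g$ epochs between them. A gap of $g$ epochs is a $T$-piece, with $v_T=I(T)-J_g(T)$. So Eq.~(\ref{cut}) becomes
\begin{multline}
S(TU)=|U|Th_T+I(T)+\sum_{\rm gaps}[I(T)-J_g(T)]\\
+O\big(I(nT)-I(T)\big).
\label{gaps}
\end{multline}
Under full invariance the gap terms cancel from $C(T)$. Their total coefficient, for each $g$, is $\phi_1(*0^{gT}*)$, and this vanishes for $T>n$ because $\phi_1$ can be computed from a window of length $n$. Thus for scale free admissible measures Theorem 1 sharpens to $C(T)=aI(T)+O(1)$ whenever $I(T)=\mu\log T+O(1)$.

Under weak invariance the gap terms survive, but on most scales they hardly depend on $g$. Define
\begin{equation}
L(T)=J_1(T),\qquad B(T)=I(T)-L(T),
\end{equation}
so that $L$ is a finite time version of the persistent information of Ref.~\cite{ball}. Put $\Gamma(T)=I(6nT)-I(T)$. Suppose that $R$ and $R'$ are disjoint intervals of length $T$, in this order, that $A$ ends no later than $R$, and that $A'$ begins no earlier than $R'$. If the total span is at most $6nT$, the chain rule and two uses of Eq.~(\ref{glue}) give $\MI(X_A;X_{A'})\le\MI(X_R;X_{R'})+2\Gamma(T)$. Hence, for $1\le g\le n$ and $nT\le T'<nT+n$,
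\[
L(T')-2\Gamma(T)\le J_g(T)\le L(T)+2\Gamma(T),
\]
and consequently
\[
|J_g(T)-L(T)|\le L(T)-L(T')+6\Gamma(T).
\]
Average over the $n$ values of $T'$, divide by $T$, and sum over $T\le N$. Since $1/(nT)\ge1/T'$, the terms in $L$ total at most $\sum_{T<n}L(T)/T\le nI(2n)$. Each increment of $I$ enters $\sum_T\Gamma(T)/T$ with weight at most $6n$. Substitution in Eq.~(\ref{gaps}) gives our second result.

{\em Theorem 2. For every source and every nonempty $U\subset\{1,\dots,n\}$,
\begin{equation}
\big|S(TU)-|U|Th_T-k(U)B(T)-L(T)\big|\le\delta(T),
\label{two}
\end{equation}
where $\sum_{T\le N}\delta(T)/T\le K_nI(6nN)$ and $K_n$ depends only on $n$. In particular, if $I(T)=O(\log T)$, every weakly invariant measure of the form (\ref{free}) equals $aL(T)+bB(T)$, with $a=\sum c_U$ and $b=\sum c_Uk(U)$, up to an error whose absolute value has bounded average over $\log T$.}

Both $L$ and $B$ are measures of this kind, and both are needed. A coin with uniformly distributed unknown bias is exchangeable, so $B=0$ while $L$ diverges logarithmically. Below we construct a source with the opposite behavior. The proof of Eq.~(\ref{two}) uses only stationarity and strong subadditivity, so it also applies to the von Neumann entropy of translation invariant spin chains. Casini \cite{casini} derived a related boundary law from strong subadditivity under the additional assumption of Lorentz invariance.

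The part $L$ is the entropy of something that can be learned, even when no parametric model is given. This is an instance of extracting common information from nearly Markov triples \cite{mmrv}. We use the lemma of Li and El Gamal \cite{sfrl}: given $(Z,Y)$, there is a variable $\Xi$ independent of $Z$ such that $Y$ is a function of $(Z,\Xi)$ and
\[
H(Y|\Xi)\le\MI(Z;Y)+\log_2[\MI(Z;Y)+1]+4 ,
\]
where $H$ denotes the entropy of a random variable. Fix $m\ge2$ and $n=2m+1$. Let $Z_1,\dots,Z_m,Y$ be the contents of the odd numbered epochs, and put $Z=(Z_1,\dots,Z_m)$. By Eq.~(\ref{two}), any $j\ge1$ of these epochs have entropy $L+js+O(\delta)$, where $s=Th_T+B$.

Write $\rho=\delta+\log_2(L+2)$. The lemma gives $H(Y|\Xi)\le L+O(\rho)$, while $\MI(Z_i;Y|\Xi)\ge\MI(Z_i;Y)=L+O(\delta)$. So $H(Y|Z_i,\Xi)=O(\rho)$. Also $H(Z_i|Y,\Xi)\le s+O(\delta)$, and $H(Z|Y,\Xi)\ge H(Z)-H(Y|\Xi)\ge ms-O(\rho)$. Fixing a suitable value of $\Xi$ turns $Y$ into a function $\Theta$ of the data, with
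\begin{gather}
H(\Theta|Z_i)=O(\rho)\quad\hbox{for each }i,\nonumber\\
\sum_iH(Z_i|\Theta)-H(Z|\Theta)=O(\rho).
\end{gather}
Such a value exists because these quantities are nonnegative and have averages $O(\rho)$. Since $L=\MI(Z_1;Z_2)$, we have
\[
-\MI(Z_1;Z_2|\Theta)\le H(\Theta)-L\le H(\Theta|Z_1)+H(\Theta|Z_2),
\]
and so $H(\Theta)=L+O(\rho)$. Up to $O(\rho)$ bits, then, $\Theta$ can be read from any one epoch, makes the epochs independent, and has entropy $L$. For logarithmic sources, $\rho$ is $O(\log\log T)$ on average.

It remains to consider power laws. The failure found in Theorem 1 could be harmless, since $I(2T)$ is still proportional to $I(T)$ when $I\propto T^\alpha$. We show that the failure is much more severe. Take a weakly invariant measure (\ref{free}) and combine terms whose sets are translates of each other. Suppose that some $U_0$ with $k(U_0)=k\ge2$ has $c_{U_0}\ne0$. This excludes only combinations of the entropies of single intervals.

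Translate $U_0$ into $\{n+1,\dots,2n\}$. For $d\ge1$ and $U_0\subset F\subset\{1,\dots,3n\}$, a {\em block of type $(d,F)$} consists of $3n$ consecutive rows of $d$ bits each. The bits are uniformly random, subject to one parity check in each column: the entries in the rows $F$ have even sum. Call $F$ even or odd according to the parity of $|F\setminus U_0|$. There are equally many of each.

Fix $0\le\alpha<1$ and a set $D$ of positive integers. The source $P^+$ allows all types with $F$ even. The source $P^-$ allows odd $F$ when $d\in D$, and even $F$ otherwise. Each is a stationary concatenation of independent blocks, in which a given time falls in each allowed type with probability $3n\kappa d^{\alpha-2}$. We take $\kappa>0$ small and give the remaining positive probability to blocks made of one fair bit. The first symbol of each block also carries a mark, which gives $F$ or identifies a one bit block. The alphabet is finite. Both sources are functions of aperiodic, positive recurrent Markov chains, and hence are mixing.

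Let $\sigma_t$ specify the type of the block containing $t$ and the position of $t$ within it. This is a Markov chain, and $H(\sigma_t)$ is finite because $\sum d^{\alpha-2}\log d$ converges. Its entropy rate $h_\sigma$ is the same for the two sources, since their chains differ by a relabeling. The Markov property gives $H(\sigma_A)=h_\sigma|A|+O(k(A))$. The marks in a run, together with $\sigma$ at its two ends, determine $\sigma$ throughout the run, so $H(\sigma_A|X_A)=O(k(A))$. The checks have disjoint supports, so $H(X_A|\sigma_A)$ is $|A|$ minus the expected number of checks contained in $A$. Each translate of $dF$ is a check of an allowed type $(d,F)$ with probability $\kappa d^{\alpha-2}$. Therefore
\begin{multline}
S^\pm(A)=(1+h_\sigma)|A|+O(k(A))\\
-\kappa\sum_{(d,F)}d^{\alpha-2}\,\#\{t:t+dF\subset A\},
\label{blocks}
\end{multline}
where the sum is over the allowed types.

Writing $u=\max F-\min F$, we find
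\[
I^+(T)=\kappa\sum_{(d,F)}d^{\alpha-2}\min\{du,(2T-du)_+\}+O(1).
\]
The summand is nonincreasing in $d$, so we can compare the sum with an integral. For $\alpha>0$ this gives $I^+(T)=\gamma T^\alpha+O(1)$, with $\gamma>0$. For $\alpha=0$ it gives $\gamma\log T+O(1)$. In that case a check can contribute to $L(T)$ only if it bridges a gap of length $T$, which requires $d\ge T/3n$. Each type has at most $3T$ such translates, so $L(T)=O(1)$. This is the promised source for which only $B$ diverges.

Now take $\alpha>0$ and subtract the two versions of Eq.~(\ref{blocks}). By inclusion and exclusion,
\begin{equation}
S^-(A)-S^+(A)=\kappa\sum_{d\in D}d^{\alpha-2}E_d(A)+O(k(A)),
\label{difference}
\end{equation}
where $E_d(A)$ is the number of $t$ for which
\[
\{1\le i\le3n:\ t+di\in A\}=U_0 .
\]
Sampling a record cannot increase its number of runs, so $E_d(A)=0$ if $k(A)<k$. In particular, $I^-(T)=I^+(T)+O(1)$.

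For $A=TU$ the sample points must visit two different runs, so $E_d(TU)=0$ unless $T/3n\le d\le nT$. At $d=T$, the count is $T$ if $U$ is a translate of $U_0$, and zero otherwise; this is why we left $n$ empty rows on each side of $U_0$. For $T\le d\le(1+\theta)T$, each sample point moves by at most $3n\theta T$. It crosses a boundary of $TU$ for only $O(\theta T)$ values of $t$, so
\[
\sum_Uc_UE_d(TU)=T\,[c_{U_0}+O(\theta)].
\]
Fix $0<\theta<1$ so that the error in the bracket is below $|c_{U_0}|/2$. Let $D$ be the union of the ranges $[T_j,(1+\theta)T_j]$, with $T_j=(9n)^j$. At $T=T_j$, only the $j$th range contributes to Eq.~(\ref{difference}). It contains at least $\theta T$ integers, and all contribute to $C^--C^+$ with the same sign. Hence $|C^-(T_j)-C^+(T_j)|$ is at least a positive multiple of $T_j^\alpha$ for large $j$.

{\em Theorem 3. Let a weakly invariant measure of the form (\ref{free}) involve a record with $k\ge2$ runs, after translates are combined. For every $0<\alpha<1$ there are two mixing sources with the same predictive information, $\gamma T^\alpha+O(1)$, whose entropies agree up to a constant on all records with fewer than $k$ runs, and for which}
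\begin{equation}
\limsup_{T\to\infty}\frac{|C^+(T)-C^-(T)|}{T^\alpha}>0 .
\end{equation}

Fully admissible measures of this kind exist for every $k\ge3$. An example is the mutual information between epoch 1 and epochs $5,7,\dots,2k-1$, conditional on epoch 3. When it is written in terms of $S_{\rm rel}$, the reference drops out identically for $T\ge r$. Given any finite list of scale free measures, we can choose $k$ larger than the number of runs in all their records. The two sources then agree on the whole list, up to constants, and disagree on this measure at leading order.

In summary, the proposed uniqueness of predictive information can be proved in a setting much wider than the one in which it was suggested, and it has a sharp boundary. Our results concern discrete signals, and measures that are additive and stable in the sense of Eq.~(\ref{stable}). If the predictive information is bounded, no admissible measure diverges. If it diverges and varies slowly, all admissible measures agree with it to leading order, up to a constant factor. Weakening invariance splits a logarithmic divergence into two parts, the entropy of a learnable model and a cost paid at the edges of each observation. If the divergence is a power law, as it appears to be for language, no finite list of scale free measures determines the rest.

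\begin{thebibliography}{99}
\bibitem{bt} W. Bialek and N. Tishby, Predictive information, arXiv:cond-mat/9902341 (1999).
\bibitem{bnt} W. Bialek, I. Nemenman, and N. Tishby, Predictability, complexity, and learning, Neural Comput. {\bf 13}, 2409 (2001).
\bibitem{language} L. Lufkin, C. Dawes, and K. Krishnamurthy, Self-similar organization of information in language, arXiv:2611.26935 (2026).
\bibitem{grassberger} P. Grassberger, Toward a quantitative theory of self-generated complexity, Int. J. Theor. Phys. {\bf 25}, 907 (1986).
\bibitem{cf} J. P. Crutchfield and D. P. Feldman, Regularities unseen, randomness observed: Levels of entropy convergence, Chaos {\bf 13}, 25 (2003).
\bibitem{nonext} W. Bialek, I. Nemenman, and N. Tishby, Complexity through nonextensivity, Physica A {\bf 302}, 89 (2001).
\bibitem{ball} R. C. Ball, M. Diakonova, and R. S. MacKay, Quantifying emergence in terms of persistent mutual information, arXiv:1003.3028 (2010).
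\bibitem{gmeiner} P. Gmeiner, Properties of persistent mutual information and emergence, arXiv:1210.5058 (2012).
\bibitem{marzen} J. P. Crutchfield and S. Marzen, Signatures of infinity: Nonergodicity and resource scaling in prediction, complexity, and learning, arXiv:1504.00386 (2015).
\bibitem{extrinsic} V. Ngampruetikorn, I. Nemenman, and D. J. Schwab, Extrinsic vs intrinsic criticality in systems with many components, arXiv:2309.13898 (2023).
\bibitem{debowski} {\L}. D\c{e}bowski, Mixing, ergodic, and nonergodic processes with rapidly growing information between blocks, arXiv:1103.3952 (2011).
\bibitem{travers} N. F. Travers and J. P. Crutchfield, Infinite excess entropy processes with countable-state generators, arXiv:1111.3393 (2011).
\bibitem{dhr} M. J. Donald, M. Horodecki, and O. Rudolph, The uniqueness theorem for entanglement measures, J. Math. Phys. {\bf 43}, 4252 (2002).
\bibitem{yeung} T. Kawabata and R. W. Yeung, The structure of the $I$-measure of a Markov chain, IEEE Trans. Inf. Theory {\bf 38}, 1146 (1992).
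\bibitem{casini} H. Casini, Geometric entropy, area, and strong subadditivity, arXiv:hep-th/0312238 (2003).
\bibitem{mmrv} K. Makarychev, Yu. Makarychev, A. Romashchenko, and N. Vereshchagin, A new class of non-Shannon-type inequalities for entropies, Commun. Inf. Syst. {\bf 2}, 147 (2002).
\bibitem{sfrl} C. T. Li and A. El Gamal, Strong functional representation lemma and applications to coding theorems, IEEE Trans. Inf. Theory {\bf 64}, 6967 (2018), Theorem 1.
\end{thebibliography}

\end{document}
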